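\documentclass[a4paper,10pt,pre,twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ri}{r_{\infty}}
\newcommand{\invk}{\langle k^{-1}\rangle}

\begin{document}

\title{Rumor Spreading Beyond the Homogeneous Mixing Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study how many nodes a rumor can reach when the network may be chosen freely. Under homogeneous mixing it reaches a fraction $\Ri$, equal to $0.7968\ldots$ for the classical Maki--Thompson rules. First, we prove that on every connected network the expected fraction is at most $\Ri+C\invk^{1/2}$, where $\invk$ is the mean inverse degree and $C$ is explicit. Then we show that $\Ri$ is nevertheless not the optimum. Lattices of weakly coupled cliques, of degree $k$ and arbitrarily large size, reach $\Ri+c/k+o(1/k)$. We obtain $c$ in closed form and prove that it is positive whenever the stifling rate is at least the spreading rate, which includes the classical case. For these rates, the best reliability of large networks lies strictly between $\Ri$ and one. All results concern the stochastic process itself and involve no mean-field approximation.
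\end{abstract}

\maketitle

\section{Introduction}

In the rumor models of Daley and Kendall \cite{dk} and of Maki and Thompson \cite{mt}, an individual passes on a piece of news until he meets somebody who has already heard it. The rule is local and stops by itself, which makes it attractive for updating replicated databases \cite{demers}. Its drawback is that part of the population is never informed. The fraction that is informed is called the reliability. Since the links of a peer-to-peer system can be chosen, it is natural to ask which topology makes the reliability largest.

Moreno, Nekovee and Pacheco \cite{mnp} approached this design problem through mean-field rate equations. For homogeneous networks with spreading rate $\lambda$ and stifling rate $\alpha$, they found the reliability to be the positive root of
\begin{equation}
\Ri=1-e^{-\beta\Ri},\qquad \beta=1+\lambda/\alpha. \label{mf}
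\end{equation}
For uncorrelated scale-free networks their numerical solution gave smaller values. On the complete graph the classical value $\Ri=0.7968\ldots$ is a theorem of Sudbury \cite{sudbury}, and the fluctuations, exact distribution and large deviations are also known \cite{watson,lp,leb}.

Much less is known on other networks. Mean-field theory has been extended to degree correlations \cite{nekovee}, and message-passing equations are available for tree-like networks \cite{lokhov}. There are rigorous results on survival and extinction for trees \cite{junior} and small worlds \cite{agliari}, and on survival and fluctuations for Cayley graphs \cite{araujo}. As for the optimum, the evidence has pointed to homogeneous mixing. Heterogeneity is reported to lower the reliability \cite{review}, and simulations of networks with communities show little change in it at $\alpha=\lambda$ \cite{cui}. A recent study of the best degree for a ring lattice takes $\Ri$ as the maximum to be attained \cite{diaz}. We know of no proof that $\Ri$ bounds the reliability of general networks, and of no proof that it can be exceeded as the size grows \cite{note}.

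In this paper we prove that Eq.~(\ref{mf}) is an upper bound for all topologies, up to a term that vanishes when typical degrees are large. We also prove that such a term is needed, by exhibiting arbitrarily large networks of fixed degree that do strictly better than $\Ri$. Section II defines the model, and Section III gives the upper bound. Section IV introduces the modular networks and treats a single module, and Section V treats the exchange between modules. In Section VI we compute their reliability and draw the consequences for the design problem. Section VII concludes.

\section{Rumor Model}

The network is a simple, undirected and connected graph with $N\ge2$ nodes. Node $v$ has degree $k_v$, and $\langle\cdot\rangle$ is the average over nodes. Each node is an ignorant, a spreader or a stifler, and nodes of the last two classes are called informed. Let $s_v(t)$ and $n_v(t)$ be the numbers of spreading and of informed neighbors of $v$. An ignorant $v$ becomes a spreader at rate $\lambda s_v$, and a spreader $u$ becomes a stifler at rate $\alpha n_u$. This is the Markov process that the rate equations of Ref.~\cite{mnp} approximate. We choose the unit of time so that $\lambda=1$, and allow any $\alpha>0$.

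Initially one node, the seed, is a spreader and all others are ignorant. If $J$ nodes are informed in the end, we put $\rho=J/N$ and define the reliability as $R=\E\rho$.

We shall use the abbreviations
\[
\theta=1-\Ri,\qquad z=\beta\theta .
\]
Equation (\ref{mf}) gives $\beta-z=\ln\beta-\ln z$, so the logarithmic mean of $\beta$ and $z$ is one. This mean lies strictly between the geometric and the arithmetic means, and hence
\begin{equation}
z<1/\beta<1,\qquad 1-z<\beta-1. \label{z}
\end{equation}

\section{Networks of Arbitrary Topology}

We show in this section that, for every network and every seed,
\begin{equation}
R\le \Ri+\frac{6\beta}{1-z}\,\invk^{1/2}. \label{upper}
\end{equation}
Under homogeneous mixing, the fraction of ignorants is exponential in the traffic per node \cite{demers}. The idea is to turn this relation into an inequality, and to control the correlation between the activity of a spreader and the states of its neighbors.

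Let $T_u$ be the time that $u$ spends as a spreader. Following Sellke \cite{sellke}, define the exposure of $v$ as $\Lambda_v(t)=\int_0^t s_v\,dt'$. A spreader $u$ informs others at rate $k_u-n_u$ and is stifled at rate $\alpha n_u$. There are $J-1$ transitions of the first kind and $J$ of the second, so that
\begin{equation}
\sum_v\E\Lambda_v(\infty)=\sum_u k_u\E T_u=\beta\,\E J-1. \label{traffic}
\end{equation}

Let $I_v(t)$ be the indicator that $v$ is ignorant, and put $\tau=\beta\Ri=-\ln\theta$. For $v$ other than the seed, $I_ve^{\Lambda_v}$ is a martingale of mean one if it is stopped when $\Lambda_v$ reaches a fixed level. Thus the probability that $v$ accumulates an exposure $w$ while still ignorant is at most $e^{-w}$. Let $Y_v$ be the process $\theta I_ve^{\Lambda_v}$, frozen when $\Lambda_v$ reaches $\tau$. For the seed put $Y_v\equiv\theta$. Then $0\le Y_v\le1$, and at all times
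\begin{equation}
I_v\le I_v\,(1-\theta e^{\Lambda_v})^{+}+\theta+(Y_v-\theta), \label{point}
\end{equation}
with equality when $v$ is ignorant.

We integrate Eq.~(\ref{point}) against $d\Lambda_v$, take expectations and sum over $v$. The left side gives $\E J-1$. The first term on the right gives, for each node, at most
\[
\int_0^\tau(1-\theta e^{w})e^{-w}dw=\Ri(1-z).
\]
The second term is evaluated by Eq.~(\ref{traffic}), and in the third we group the contributions by spreader. The result is
\begin{equation}
(1-z)\,\E J\le N\Ri(1-z)+1+\sum_u\E\!\int_u\! D_u\,dt, \label{master}
\end{equation}
where $\int_u$ runs over the spreading period of $u$ and
\[
D_u=\sum_{v\sim u}(Y_v-\theta).
\]

To bound $D_u$ we use an exponential supermartingale of Freedman's type \cite{freedman}, namely $\exp(\eta D_u-\eta^2n_u)$ with $0<\eta\le1/2$. To check that it is one, consider an ignorant neighbor $v$ whose $Y_v$ is not frozen. Then $Y_v$ grows at speed $s_vY_v$, and at rate $s_v$ it drops to zero while $n_u$ increases by one. Its contribution to the relative drift is
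\[
s_v\left[\eta Y_v+e^{-\eta Y_v-\eta^2}-1\right]\le0,
\]
because $e^{-w-w^2}\le1-w$ for $0\le w\le1/2$. The other neighbors can only increase $n_u$. The initial value is at most one, so the maximal inequality gives
\begin{equation}
\Pb\left(\eta D_u-\eta^2n_u\ge b\ \text{at some time}\right)\le e^{-b}. \label{ville}
\end{equation}

Fix $\varepsilon>0$, put $h=\varepsilon k_u$, and let $V_u$ be the supremum of $(D_u-h)^+/n_u$ over the times with $n_u\ge1$ (zero if there are none). For $w\le1/2$, Eq.~(\ref{ville}) with $\eta=w$ gives $\Pb(V_u>w)\le e^{-wh}$. For $w>1/2$, the choice $\eta=1/2$ gives $\Pb(V_u>w)\le e^{-h/2-w/2+1/4}$. Integrating these tails,
\[
\E V_u^2\le 2h^{-2}+10e^{-h/2}\le24h^{-2}.
\]
The accumulated stifling rate $\Xi_u=\alpha\int_u n_u\,dt$ satisfies $\Pb(\Xi_u>w)\le e^{-w}$, by the argument used for the exposure. Hence $\E\Xi_u^2\le2$, and the Cauchy--Schwarz inequality gives $\E V_u\Xi_u\le7/h$.

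Whenever $n_u\ge1$ we have $D_u\le\varepsilon k_u+V_un_u$. Only the seed can spread with $n_u=0$. It does so for a mean time $1/k_u$, during which $D_u\le k_u$. Using Eq.~(\ref{traffic}) again,
\[
\sum_u\E\!\int_u\! D_u\,dt\le1+\varepsilon\beta N+\frac{7N\invk}{\alpha\varepsilon}.
\]
We insert this in Eq.~(\ref{master}), recall that $1/\alpha=\beta-1$, and optimize over $\varepsilon$:
\[
(1-z)(R-\Ri)\le\frac2N+2\sqrt{7\beta(\beta-1)\invk}.
\]
Since $1/N\le\invk^{1/2}$ and $2+2\sqrt{7\beta(\beta-1)}\le6\beta$, Eq.~(\ref{upper}) follows.

Nodes of small degree obey a complementary bound. Let $d_v(t)$ be the number of neighbors of $v$ that are not stiflers, and consider $I_v\beta^{-d_v}$ after the first transition. From then on every spreader has an informed neighbor. Each spreading neighbor of $v$ therefore sends this quantity to zero at rate one and multiplies it by $\beta$ at rate at least $\alpha$. As $\alpha(\beta-1)=1$, it is a bounded submartingale, and its final value is at most $I_v(\infty)$. Just after the first transition there are two spreaders and no stiflers, so summing over $v$ gives
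\begin{equation}
R\le1-\langle\beta^{-k}\rangle+2/N. \label{low}
\end{equation}

Both bounds also hold if each node $u$ makes its contacts at its own speed $\omega_u>0$, for instance $\omega_u=1/k_u$. One only replaces $s_v$ by the sum of $\omega_u$ over the spreading neighbors of $v$, and $dt$ by $\omega_u dt$ in $\int_u$ and in $T_u$.

\section{Modular Networks}

We now construct networks that exceed $\Ri$. Let $L\ge3$, and let $\ell$ be a divisor of $m$ with
\begin{equation}
(\ln m)^2\le\ell\le m^{1/5}. \label{range}
\end{equation}
One may take $m=\ell^5$ with $\ell$ large. At each site $x$ of the $L\times L$ periodic square lattice we place a module of $m$ nodes $(x,a,b)$, where $1\le a\le m/\ell$ and $1\le b\le\ell$. Any two nodes of the same module are linked. In addition, $(x,a,b)$ is linked to $(y,a,b')$ for every $b'$ and every lattice neighbor $y$ of $x$. The network is vertex transitive, with $N=mL^2$ nodes of degree $k=m-1+4\ell$.

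Our main result is that, for fixed $\alpha$ and $m\to\infty$,
\begin{equation}
R=\Ri+\frac{c}{k}+o\!\left(\frac1k\right)\quad\text{uniformly in }L, \label{main}
\end{equation}
where
\begin{equation}
c=\frac{\Ri z}{2(1-z)^3}\left[\frac{(\beta-1)(2-\beta)}{\beta}+(1-z)(1-2z)\right]. \label{c}
\end{equation}
If moreover $L^2/m\to\infty$, then $k(\rho-\Ri)\to c$ in probability, so the same correction appears in single realizations. In the proof, $m$ is large. The positive constants $C,\gamma$, which may change from line to line, and those implied by $O(\cdot)$ do not depend on $m$, $\ell$, $L$ or the module.

Since the network is regular, the final state can be generated by repeating the following steps until no spreader is left:
\begin{enumerate}
\item Choose a spreader uniformly (the caller), and one of its neighbors uniformly (the target).
\item With probability $1/(1+\alpha)$ the call is a \emph{push}, which informs the target if it is ignorant.
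\item Otherwise the call is a \emph{probe}, which stifles the caller if the target is informed.
\end{enumerate}
A call is \emph{internal} if both nodes lie in one module and \emph{external} otherwise. It is \emph{effective} if it changes a state. Let $J_x$ and $Q_x$ be the numbers of informed nodes and of stiflers in module $x$, and let $B_x$ be the number of external calls from or to $x$. These symbols denote current values when we discuss a single call, and final values otherwise.

We first show that external calls are few. When $J_x=j$, an internal call in $x$ is effective with probability
\begin{equation}
\frac{(m-j)+\alpha(j-1)}{(1+\alpha)(m-1)}\ge\frac{\min(1,\alpha)}{1+\alpha}, \label{eff}
\end{equation}
the two terms in the numerator corresponding to pushes and probes. There are at most $2m$ effective internal calls in $x$, and each call is external with probability $4\ell/k$. The number of external calls from $x$ is thus dominated by a sum of $2m+1$ independent geometric variables of mean $O(\ell/m)$. Since $B_x$ is at most the sum of five such numbers, for every fixed $p\ge1$ we have
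\begin{equation}
\E B_x^p=O(\ell^p). \label{B}
\end{equation}

We also need a bound for a single node $u$ of $x$. While $J_x\le\sqrt m$, each call of $u$ raises $J_x$ with probability at least $\gamma$. Afterwards, each call stifles $u$ with probability at least $\gamma/\sqrt m$. From any stopping time on, $u$ therefore makes $O(\sqrt m)$ calls on average, and
\begin{equation}
\E(\text{later external calls of }u\mid\text{past})=O(\ell/\sqrt m). \label{single}
\end{equation}

Next we adapt the martingale method for the complete graph \cite{sudbury,watson} to one module. Put $j_*=\lfloor(1-\theta/2)m\rfloor$ and
\[
\mu_j=\frac{\alpha(j-1)}{m-j}\qquad(1\le j\le j_*),
\]
with $\mu_0=0$ and $\mu_j=\mu_{j_*}$ for $j>j_*$. These numbers are uniformly bounded. Define
\[
G_x=Q_x-\sum_{i<J_x}\mu_i,\qquad f(j)=\sum_{i<j}\mu_i-j .
\]
Initially $G_x=0$ for every $x$. In the end $Q_x=J_x$, and so $G_x=-f(J_x)$.

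With $\mu(w)=\alpha w/(1-w)$ we have $\mu_i=\mu(i/m)-\alpha/(m-i)$ for $1\le i\le j_*$. The trapezoidal rule then gives, for $1\le j\le j_*+1$,
\begin{equation}
f(j)=m\,\phi(j/m)-\psi(j/m)+O(1/m), \label{f}
\end{equation}
where
\begin{align*}
\phi(w)&=-\alpha\ln(1-w)-(1+\alpha)w,\\
\psi(w)&=\tfrac12\mu(w)-\alpha\ln(1-w).
\end{align*}
The function $\phi$ is strictly convex, and its zeros are $0$ and $\Ri$.

Let $M_x$ be the running sum of the increments of $G_x$ over the internal calls made in $x$ while $J_x\le j_*$. When $J_x=j$, a nonzero increment equals $+1$ or $-\mu_j$, with odds $\alpha(j-1):(m-j)$. Hence $M_x$ is a martingale. The sum $[M_x]$ of its squared increments is at most $Cm$, and Burkholder's inequality \cite{burkholder} gives
\begin{equation}
\E\max|M_x|^p=O(m^{p/2}). \label{M}
\end{equation}
As long as $J_x\le j_*$, and also at the step when $J_x$ first exceeds $j_*$,
\begin{equation}
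|G_x-M_x|\le CB_x. \label{GM}
\end{equation}
At such a step $G_x\le-f(j_*+1)\le-\gamma m$, since $\phi(1-\theta/2)>0$. Equations (\ref{B}), (\ref{M}) and (\ref{GM}) then imply
\begin{equation}
\Pb(J_x>j_*)=O(m^{-p})\quad\text{for every fixed }p. \label{over}
\end{equation}

\section{Spreading Between Modules}

The gain in Eq.~(\ref{main}) is a fraction of a node per module. We must therefore show that both the modules missed by the rumor and the calls between modules cost only $o(1)$ nodes per module.

For the first point, put $\delta=1/[20(1+\alpha)]$. We claim that
\begin{equation}
\Pb(J_x\le\delta m)=O(\ell^4/m^2+e^{-\gamma\ell})=o(1/m). \label{ignite}
\end{equation}
The process is not monotone. As in Ref.~\cite{araujo}, we compare it with the percolation of sites that pass on the rumor whatever their surroundings do. Here the sites are whole modules.

Give each module an infinite list of independent instructions, and let the $i$th call made from that module use the $i$th instruction. An instruction has four independent entries: the type (push or probe), the direction (internal, or one of four lattice directions, each of probability $\ell/k$), a uniform $U\in[0,1]$, and a uniform $b'\in\{1,\dots,\ell\}$. An external call from $(x,a,b)$ towards $y$ goes to $(y,a,b')$. An internal call goes to a uniformly chosen other informed node if $U<(J_x-1)/(m-1)$, and to a uniformly chosen ignorant otherwise. This reproduces the law of the process.

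An instruction is \emph{safe} if it is an internal push with $U>1/2$, which has probability at least $5\delta$. It is \emph{risky} if it is external or has $U<\delta$, which has probability at most $2\delta$. Put $j_0=\lceil\delta^2\ell\rceil$, and call a module \emph{good} if its list has two properties:
\begin{enumerate}
\item For every $i\ge j_0$, the first $i$ instructions contain more safe than risky ones.
\item For each lattice direction, the first $\lfloor\delta m\rfloor$ instructions contain pushes in that direction with $j_0$ different values of $b'$.
\end{enumerate}
The first property fails with probability $O(e^{-\gamma\ell})$, by Hoeffding's inequality summed over $i$. For the second, as long as fewer than $j_0\le\ell/2$ values have appeared, each instruction supplies a new one with probability at least $10\delta\ell/k$. The corresponding binomial variable has mean at least $5\delta^2\ell$, and Chernoff's bound again gives $O(e^{-\gamma\ell})$. Different modules are good independently.

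Suppose that $x$ is good and ends with $j_0\le J_x\le\delta m$. Then every safe instruction it used informed a new node, and every stifling in $x$ used a risky instruction. It thus used at least $J_x\ge j_0$ risky instructions and at most $J_x$ safe ones, which contradicts the first property. So a good module with $J_x\ge j_0$ has $J_x>\delta m$. It then makes more than $\delta m$ calls, because each stifling takes one. By the second property, each neighboring module $y$ has $J_y\ge j_0$. Consequently $J_x>\delta m$ whenever the module $o$ of the seed has $J_o\ge j_0$ and is joined to $x$ by a path of good modules, endpoints included.

While $J_o<j_0$, an effective call from $o$ is an internal push except with conditional probability $O(\ell/m)$. If $J_o$ never reaches $j_0$, there are at least two exceptions. Indeed, either two nodes of $o$ are stifled, or the seed informs an outside node and is later stifled. Two exceptions must then occur among the first $j_0+1$ effective calls from $o$, which has probability $O(\ell^4/m^2)$.

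For the path we use Peierls' argument, after cutting the periodic lattice open into a square box. A minimal set of sites separating two sites of the box is connected when diagonal steps are allowed \cite{timar}. If there is no good path, some set of bad sites that is connected in this sense therefore separates $o$ from $x$ or contains one of them. If it has $s$ sites, it comes within distance $s$ of $o$ or $x$ in the maximum norm. This is clear for $s\ge L$. For $s<L$, the complement of its bounding rectangle in the box is connected, so the rectangle contains $o$ or $x$. There are at most $C^s$ such sets, and each is entirely bad with probability at most $(Ce^{-\gamma\ell})^s$. Summing over $s\ge1$ and using Eq.~(\ref{range}) proves Eq.~(\ref{ignite}).

We turn to the cost of the external calls. Each module takes part in a number of them of order $\ell$, far more than the gain we seek. However, their effects cancel on average. We shall prove that
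\begin{equation}
\sum_x f(J_x)=\mathcal M+\mathcal E, \label{balance}
\end{equation}
where
\[
\E\mathcal M=0,\quad \E\mathcal M^2\le CmL^2,\quad \E|\mathcal E|\le \frac{CL^2\ell^2}{\sqrt m}.
\]

Give the nodes of each module pseudonyms by a uniformly random bijection, independently for different modules. Consider an observer who sees every call, with the nodes identified by module and pseudonym. The observer knows the coordinates $(a,b)$ of the seed, and learns those of the caller and the target after each external call. We call these nodes \emph{revealed}. Module $x$ has at most $B_x+1$ of them.

All nodes have degree $k$ and all modules are cliques. Hence all assignments of coordinates that agree with the revealed ones give the observed history the same probability. Given that history, the unrevealed nodes are therefore assigned uniformly to the unused coordinates, independently in different modules. The estimates of Section IV hold for this history too, since they did not involve the coordinates.

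Suppose that the next call is made by an unrevealed node of $x$ towards a neighboring module $y$. The coordinates of the caller are independent of the assignment in $y$, and their law is within total variation distance $(B_x+1)/m$ of the uniform one. If they were exactly uniform, the target would be a uniform node of $y$. The mean increment of $\sum_{x'}G_{x'}$ would then be
\[
\frac{\alpha J_y-(m-J_y)\mu_{J_y}}{(1+\alpha)m}.
\]
This vanishes for $J_y=0$ and equals $\alpha/[(1+\alpha)m]$ for $1\le J_y\le j_*$. Since increments are bounded, the true conditional mean is
\begin{equation}
O\!\left(\frac{B_x+1}{m}+\one_{\{J_y>j_*\}}\right). \label{bias}
\end{equation}

Now $-\sum_xf(J_x)$ is the sum of all the increments of $\sum_xG_x$. Let $-\mathcal M$ consist of $\sum_xM_x$ and of the increments due to external calls by unrevealed nodes, each minus its conditional mean. These are martingale differences, so $\E\mathcal M=0$ and $\E\mathcal M^2\le C\sum_x(m+\E B_x)\le CmL^2$.

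The remainder has three parts, whose mean absolute values we bound per module. The conditional means (\ref{bias}) contribute $O(\ell^2/m)$, by Eqs.~(\ref{B}) and (\ref{over}). External calls by revealed nodes contribute $O(\ell^2/\sqrt m)$, by Eq.~(\ref{B}) and by Eq.~(\ref{single}) applied at the time each node is revealed. Internal calls made while $J_x>j_*$ contribute at most $Cm\,\Pb(J_x>j_*)=O(1/m)$. This proves Eq.~(\ref{balance}).

\section{Results and Discussion}

We can now compute the reliability. Write $X\simeq X'$ when $\E|X-X'|\to0$ as $m\to\infty$, uniformly in $\ell$, $L$ and the module. Put
\[
A_x=\{\delta m<J_x\le j_*\},\qquad Z_x=(J_x-\Ri m)\one_{A_x}.
\]
By Eqs.~(\ref{over}) and (\ref{ignite}), $A_x$ fails with probability $o(1/m)$. Hence $J_x-\Ri m\simeq Z_x$ and $f(J_x)\simeq f(J_x)\one_{A_x}$.

On the interval $[\delta,1-\theta/2]$ we have $|\phi(w)|\ge\gamma|w-\Ri|$. Equations (\ref{f}) and (\ref{GM}) then give $|Z_x|\le C(1+|M_x|+B_x)$, so that $\E|Z_x|^p=O(m^{p/2})$. We expand Eq.~(\ref{f}) about $\Ri$. On $A_x$ the remainder is $O[(1+|Z_x|)/m+|Z_x|^3/m^2]$, and therefore
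\begin{equation}
f(J_x)\simeq\kappa Z_x+\frac{\phi''(\Ri)}{2}\,\frac{Z_x^2}{m}-\psi(\Ri), \label{taylor}
\end{equation}
where $\kappa=\phi'(\Ri)>0$.

It remains to evaluate the quadratic term. On $A_x$ the same equations give $\kappa Z_x=-M_x+O(1+B_x+Z_x^2/m)$, and this error has root mean square $O(\ell)$. By Eq.~(\ref{M}) and the Cauchy--Schwarz inequality,
\begin{equation}
\kappa^2Z_x^2/m\simeq M_x^2/m. \label{square}
\end{equation}
All but at most $B_x$ of the transitions in $x$ are due to internal calls. On $A_x$ we thus have $[M_x]=J_x+\sum_{i<J_x}\mu_i^2+O(B_x)$, whence
\begin{equation}
\frac{[M_x]}{m}\simeq\sigma^2\equiv\Ri+\int_0^{\Ri}\mu(w)^2dw. \label{qv}
\end{equation}
Each difference $M_x^2-[M_x]$ is a martingale of mean zero, with second moment at most $4\E([M_x]\max M_x^2)\le Cm^2$. Those of different modules never change at the same step, so they are uncorrelated.

We average Eq.~(\ref{taylor}) over the $L^2$ modules. On the left we use Eq.~(\ref{balance}), noting that $\ell^2/\sqrt m\to0$. On the right we use Eqs.~(\ref{square}) and (\ref{qv}). This gives
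\begin{equation}
m(\rho-\Ri)\simeq\frac{\psi(\Ri)}{\kappa}-\frac{\phi''(\Ri)\sigma^2}{2\kappa^3}+\zeta, \label{final}
\end{equation}
where $\E\zeta=0$ and $\E\zeta^2\le Cm/L^2$. From $\ln\theta=-\beta\Ri$ and $\alpha\beta=1+\alpha$ one finds
\begin{gather*}
\kappa=\frac{\alpha(1-z)}{\theta},\qquad \phi''(\Ri)=\frac{\alpha}{\theta^2},\\
\psi(\Ri)=\frac{\alpha\Ri(1+2z)}{2\theta},\\
\sigma^2=\frac{\alpha^2\Ri}{\theta}\left[1+\theta(\beta^2-4\beta+2)\right].
\end{gather*}
The constant in Eq.~(\ref{final}) is then
\[
\frac{\Ri\left[(1+2z)(1-z)^2-1-\theta(\beta^2-4\beta+2)\right]}{2(1-z)^3},
\]
which becomes Eq.~(\ref{c}) on substituting $\theta=z/\beta$. Since $k/m\to1$, this proves Eq.~(\ref{main}), and also the convergence in probability when $L^2/m\to\infty$.

The two deterministic terms in Eq.~(\ref{final}) compete. The first is a gain due to the finite size of a module, where transitions are discrete and the caller, who is informed, is never its own target. The second is a loss due to the fluctuations of $J_x$, because informing one more node costs more stiflers in a fuller module. For the classical rules, $\alpha=1$, the balance is
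\begin{equation}
c=\frac{\theta(1-\theta)(1-4\theta)}{(1-2\theta)^2}=0.086\ldots,
\end{equation}
which is positive because $\theta=0.2031\ldots$ is below $1/4$.

In fact $c>0$ for every $\alpha\ge1$, that is, for $1<\beta\le2$. If $z\le1/2$, both terms in the bracket of Eq.~(\ref{c}) are nonnegative, and they cannot both vanish because $z<1/\beta$. If $z>1/2$, Eq.~(\ref{z}) gives
\[
(1-z)(2z-1)<(\beta-1)(2/\beta-1),
\]
and the bracket is again positive. Table~\ref{tab} shows that the gain is still present at $\alpha=2/3$, while the loss prevails at $\alpha=1/2$.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{ccc}
$\alpha$ & $\Ri$ & $c$\\
\hline
$2$ & $0.583$ & $0.252$\\
$1$ & $0.797$ & $0.086$\\
$2/3$ & $0.893$ & $0.012$\\
$1/2$ & $0.940$ & $-0.021$\\
\end{tabular}
\end{ruledtabular}
\caption{The homogeneous reliability and the coefficient of the modular correction, evaluated from Eqs.~(\ref{mf}) and (\ref{c}).}
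\label{tab}
\end{table}

Finally, we return to the design problem. Let $R^*(k)$ be the upper limit, as $N\to\infty$, of the largest reliability among all seeds and all networks with $N$ nodes and minimum degree at least $k$. Take $\ell=\lceil k^{1/5}\rceil$ and $m=\ell^5$ in Eq.~(\ref{main}), and let $L\to\infty$. Together with Eq.~(\ref{upper}), this gives
\begin{equation}
\frac{c-o(1)}{k}\le R^*(k)-\Ri\le\frac{6\beta}{(1-z)\sqrt k} \label{opt}
\end{equation}
as $k\to\infty$. Thus $R^*(k)\to\Ri$ for every $\alpha$, and Eq.~(\ref{mf}) is the exact optimum over all topologies in the limit of large degrees. When $c>0$, on the other hand, $R^*(k)>\Ri$ for every $k$, since $R^*$ is nonincreasing.

No topology comes arbitrarily close to informing everybody. Put $q=[\theta(1-z)/(12\beta)]^2$. If $\invk\le q$, Eq.~(\ref{upper}) gives $R\le1-\theta/2$. Otherwise at least a fraction $q/2$ of the nodes have degree at most $2/q$, and Eq.~(\ref{low}) gives $R\le1-(q/2)\beta^{-2/q}+2/N$. Hence $R^*(1)<1$ for every $\alpha$. In particular, the unrestricted optimum satisfies
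\begin{equation}
\Ri<R^*(1)<1\qquad\text{for all }\alpha\ge1.
\end{equation}

\section{Conclusions}

We have shown that the homogeneous reliability of Ref.~\cite{mnp} bounds the stochastic rumor process on every network, up to a term of order $\invk^{1/2}$. When typical degrees are large, no arrangement of hubs, correlations or clusters can improve on it appreciably. At bounded degree it can be exceeded. Cliques joined by a small proportion of the links keep the finite-size advantage of a small population, however large the whole network is. For the classical rules, the fraction that never hears the rumor can therefore be kept strictly below $0.2031\ldots$ as $N\to\infty$.

The gain is small, and our asymptotic estimates do not give the smallest degree at which it appears. Two further questions remain open. One is the true order of $R^*(k)-\Ri$, which for $\alpha\ge1$ lies between $1/k$ and $1/\sqrt k$. The other is whether some network beats $\Ri$ under weak stifling, where $c<0$ and our construction does not.

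\begin{thebibliography}{99}
\bibitem{note} Table I of Ref.~\cite{mnp} lists Monte Carlo values for a small-world network, two of them slightly above $\Ri$ (for example $0.813$ at $\alpha=1$). They serve there as a check of the mean-field calculation. The update rule is not described in enough detail for us to identify it with the process of Section II.
\end{thebibliography}

\end{document}
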